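\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inertial manifolds without non-local cut-off]
{Inertial manifolds for complex Ginzburg--Landau type equations without non-local cut-off in three and higher dimensions}
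\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the 3D complex Ginzburg--Landau equation with non-zero dispersion and a compactly supported nonlinearity has a global inertial manifold. Kostianko, Sun and Zelik obtained such a manifold for a non-local modification of the equation and left open whether the equation itself has one. Our theorem allows bounded $C^1$ nonlinearities whose derivative vanishes at infinity. It also holds in dimension four if the dispersion is suitably anisotropic, and in every dimension if a generic third order dispersive term is present. The anisotropy and the third order term may be arbitrarily small. The proof rests on a spatio-temporal averaging estimate which is uniform over all solutions, however large or oscillatory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

A dissipative PDE in a bounded domain is expected to behave, after a transient, like a system with finitely many degrees of freedom. The theory of global attractors supports this expectation, since the attractor usually has finite box-counting dimension, see \cite{T97}. The reduced equations obtained from this fact are in general only H\"older continuous, however, and the attractor need not lie on any finite-dimensional Lipschitz manifold, see \cite{EKZ13,Z14}.

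A much stronger reduction is provided by an inertial manifold (IM), a notion due to Foias, Sell and Temam \cite{FST88}. This is an invariant Lipschitz graph over finitely many modes such that every solution converges exponentially to a solution on the graph. The classical construction needs large gaps in the spectrum of the linear part, and the Laplacian on $\T^d=(\R/2\pi\Z)^d$ has no such gaps if $d\ge3$.

Mallet-Paret and Sell \cite{MS88} overcame this difficulty for scalar reaction-diffusion equations on $\T^3$ by spatial averaging. They showed that, on suitable shells of Fourier modes, multiplication by a regular function is close to multiplication by its mean value. Further applications can be found in \cite{KZ15,K18,KLSZ}. The method has two known limits: normally hyperbolic IMs may fail to exist for scalar equations in dimension four \cite{MSS93} and for systems in dimension three \cite{Rom00}. Kostianko \cite{K20} found that the second obstruction disappears for the complex Ginzburg--Landau equation
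\begin{equation}\label{0.cgl}
\Dt u+(1+i\omega)(1-\Delta)u=f(u),\qquad x\in\T^3,\quad\omega\ne0,
\end{equation}
because the dispersion averages out in time the non-scalar part of the linearization. Kostianko, Sun and Zelik \cite{KSZ} developed this idea into a construction of $C^{1+\eb}$-smooth IMs for $f\in C_0^\infty(\mathbb C)$. As far as we know, theirs is the strongest result available for \eqref{0.cgl}.

The manifold of \cite{KSZ} belongs to a modified equation. Although $f$ already has compact support, it is replaced by a non-local operator which depends on the dimension of the manifold and agrees with $f$ on an absorbing ball of $H^s$, $s>3$. A non-local term is added in \cite{MS88,KZ15,KLSZ} as well. The reason is that an IM is unbounded. It contains large and rapidly oscillating functions $u$, for which $f'(u)$ is not regular enough for spatial averaging. Whether \eqref{0.cgl} itself has an IM is explicitly left open in \cite[Section 2]{KSZ}.

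The aim of this paper is to answer this question and to go beyond dimension three. We consider
\begin{equation}\label{0.main}
\Dt u-\Delta u+\nu u+ip(D)u=f(x,u),\qquad x\in\T^d,
\end{equation}
in $H=L^2(\T^d;\mathbb C)$. Here $\nu\ge0$, and $p(D)e^{in\cdot x}=p(n)e^{in\cdot x}$ with a real symbol $p$. We assume that
\begin{equation}\label{0.f}
\begin{gathered}
f,\ f_u,\ f_{\bar u}\ \text{ are continuous on }\T^d\times\mathbb C,\qquad f\text{ is bounded},\\
\sup_x\big(|f_u(x,u)|+|f_{\bar u}(x,u)|\big)\to0\ \text{ as }|u|\to\infty .
\end{gathered}
\end{equation}
Let $P_N$ be the projector to the modes with $|n|^2\le N$. Our main result is as follows; the precise definition of an IM is recalled in Section \ref{s3}.

\begin{theorem}\label{Th0}
Let \eqref{0.f} hold and, up to an additive constant in $p$, let one of the following conditions be satisfied:
\begin{itemize}
\item[(a)] $d\le3$, and $p(n)\to+\infty$ or $p(n)\to-\infty$ as $|n|\to\infty$;
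\item[(b)] $d=4$ and $p(n)=\omega\,\Omega n\cdot n$, where $\omega\ne0$ and $\Omega$ is a positive definite symmetric rational matrix with no rational eigenvalue;
\item[(c)] $d$ is arbitrary and $p(n)=(\omega+\theta\cdot n)|n|^2$, where $\omega,\theta_1,\dots,\theta_d$ are linearly independent over $\mathbb Q$.
\end{itemize}
Let $\kappa\in(0,1]$. Then, for all $N\in\mathbb N$ outside an exceptional set, equation \eqref{0.main} itself has an IM which is the graph of a $C^1$ map over $P_NH$ with Lipschitz constant at most $\kappa$. The exceptional set has $O(X/\sqrt{\ln X})$ elements in $[1,X]$, and it is finite in case {\rm(c)}. If $f_u$ and $f_{\bar u}$ are uniformly H\"older continuous in $u$, then the IM is $C^{1+\eb}$-smooth for some $\eb>0$.
\end{theorem}

Case (a) contains \eqref{0.cgl} and answers the question of \cite{KSZ}. It also shows that dispersion of arbitrarily low order is enough. Dirichlet and Neumann conditions on a cube, and the real scalar equation of \cite{MS88}, are covered in Corollary \ref{Cor3}.

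Cases (b) and (c) are the equations
\begin{gather*}
\Dt u-\Delta u-i\omega\operatorname{div}(\Omega\nabla u)+\nu u=f(x,u),\qquad x\in\T^4,\\
\Dt u-(1+i\omega)\Delta u-\theta\cdot\nabla\Delta u+\nu u=f(x,u),\qquad x\in\T^d.
\end{gather*}
For $d\ge4$ we know of no earlier construction of IMs for them, with or without modification. The vector $\theta$ may be arbitrarily small, and $\Omega$ may be arbitrarily close to the identity: take two diagonal blocks $\left(\begin{smallmatrix}1+\delta&\delta\\ \delta&1-\delta\end{smallmatrix}\right)$ with a small rational $\delta>0$. Some such term is needed for our method, see Remark \ref{Rem2}.

The proof has two new ingredients. The first is Proposition \ref{Prop1}. It says that, until a solution becomes bounded in $H^1$, multiplication by $f'(u(t))$ is small on all eigenspaces of the Laplacian, on average in time. The bounds do not depend on the initial data, and this replaces the non-local cut-off. The second is that temporal averaging is applied to the spatially oscillating part of the linearization too, and not only to the mean of its non-scalar part. Two modes then interact only if both their damping rates and their frequencies are close, which gives the higher dimensions.

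Some related work should be mentioned. Kukavica \cite{Kuk} has recently constructed IMs for scalar one-dimensional equations with a purely pointwise cut-off. He splits a large solution into a linear part and a bounded remainder and applies a sublevel estimate for trigonometric polynomials, as we do. In \cite{Kuk} the degree is fixed, the constants may depend on it, and the zero number property is used; here all estimates must be independent of the degree. To pass from small sets to eigenfunctions we use a trace inequality of Burq, Germain, Sorella and Zhu \cite{BGSZ}, which rests on the decoupling theorem \cite{BD15}. For $d\le3$ we give an elementary proof of the case we need. Averaging for one-dimensional equations with large second or third order dispersion is studied in \cite{KTZ}.

The paper is organized as follows. In Section \ref{s1} we count the resonances and obtain the estimates for large solutions. The averaging estimate and the cone property are proved in Section \ref{s2}. The manifold is constructed, and its smoothness is verified, in Section \ref{s3}.

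\section{Notations and preliminaries}\label{s1}

We normalize the measure of $\T^d$ to one, write $\av Y$ for the mean value of $Y$, and denote by $\|\cdot\|$ the norm of $H$ and the norm of real-linear operators on $H$. Let $e_n=e^{in\cdot x}$ and $u_n=(u,e_n)$. We set
$$
A=-\Delta,\qquad \LL=A+\nu+ip(D),\qquad U(t)=e^{itp(D)},\qquad Q_N=1-P_N,
$$
and let $\I_{N,k}$ be the projector to the intermediate modes $\big||n|^2-N\big|\le k$.

Let $\mathcal G$ be the closure, in the uniform norm on $\T^d\times\mathbb C$, of the span of the functions $\chi(x)g(u)$, where $\chi$ is the indicator of a rectangular box and $g\in C_0^\infty(\mathbb C)$. It contains all continuous functions vanishing at infinity. Its elements are bounded, and they are uniformly continuous in $u$, uniformly in $x$. Instead of \eqref{0.f} we only use that $f$ is bounded, measurable in $x$, of class $C^1$ in $u$, and $f_u,f_{\bar u}\in\mathcal G$. Put
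$$
\Lambda=\sup|f|,\qquad L=\sup(|f_u|+|f_{\bar u}|).
$$

Solutions are understood in the mild sense. Since $e^{-t\LL}$ is a contraction semigroup and $f$ is globally Lipschitz, \eqref{0.main} generates a semigroup $S(t)$ in $H$. By Duhamel's formula,
\begin{equation}\label{1.Q}
\|Q_Nu(t)\|\le e^{-(t-s)}\|Q_Nu(s)\|+\Lambda,\qquad t\ge s.
\end{equation}

We first describe the values of $N$ which will be used.

\begin{definition}\label{Def1}
A point $n\in\Z^d$ is \emph{$K$-resonant} if there is $n'\in\Z^d$ with $\big||n'|^2-|n|^2\big|\le K$ such that either
\begin{equation}\label{1.r1}
0<|n'-n|\le K,\qquad |p(n')-p(n)|\le K,
\end{equation}
or
\begin{equation}\label{1.r2}
|n'+n|\le K,\qquad |p(n')+p(n)|\le K.
\end{equation}
An integer $N\ge K$ is \emph{$K$-admissible} if no point $n$ with $\big||n|^2-N\big|\le K$ is $K$-resonant.
\end{definition}

Admissibility becomes more restrictive as $K$ grows. Conditions (a)--(c) are used only in the next lemma. Its first case is essentially the arithmetic fact behind \cite{MS88}.

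\begin{lemma}\label{Lem1.res}
Fix $K$. In cases {\rm(a)} and {\rm(b)}, all but $O(X/\sqrt{\ln X})$ integers in $[1,X]$ are $K$-admissible. In case {\rm(c)}, all sufficiently large integers are $K$-admissible.
\end{lemma}

\begin{proof}
An additive constant in $p$ is absorbed by increasing $K$. It suffices to count the values $|n|^2$ at resonant points.

In case (c), with $j=|n'|^2-|n|^2$,
\begin{align*}
p(n')-p(n)&=\big(\theta\cdot(n'-n)\big)|n|^2+j(\omega+\theta\cdot n'),\\
p(n')+p(n)&=\big(2\omega+\theta\cdot(n'+n)\big)|n|^2+j(\omega+\theta\cdot n').
\end{align*}
Under \eqref{1.r1}, respectively \eqref{1.r2}, the coefficient of $|n|^2$ takes finitely many values, all non-zero, and the last term is $O(1+|n|)$. So there are finitely many resonant points.

In cases (a) and (b), condition \eqref{1.r2} holds for finitely many $n$, since $p$ tends to $+\infty$ or to $-\infty$. Consider \eqref{1.r1} with a fixed $m=n'-n\ne0$. Then $n\cdot m$ takes finitely many values. In case (b) so does $n\cdot\Omega m$, because $\Omega$ is rational, and the vectors $m$, $\Omega m$ are linearly independent, because $\Omega$ has no rational eigenvalue. In both cases the resonant points therefore lie in finitely many sets $n_0+\mathbb L$, where $n_0\in\Z^d$ and $\mathbb L\subset\Z^d$ is a lattice of rank at most two.

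A lattice of rank at most one contributes $O(\sqrt X)$ values. If the rank is two, let $n_*$ be the component of $n_0$ orthogonal to $\mathbb L$, and choose $j\in\mathbb N$ with $j(n_0-n_*)\in\mathbb L$. For $n\in n_0+\mathbb L$, the number
$$
j^2(|n|^2-|n_*|^2)=|j(n-n_*)|^2
$$
is a value of the positive definite integral binary form $|\cdot|^2$ on $\mathbb L$. By the Landau--Bernays theorem \cite{Ber}, such a form takes $O(X/\sqrt{\ln X})$ distinct values in $[1,X]$. The lemma follows.
\end{proof}

We measure multiplication operators by the norm
$$
[Y]:=\sup\big\{\|Y\varphi\|:\ \varphi\text{ is an eigenfunction of }A,\ \|\varphi\|=1\big\}.
$$
It is lower semicontinuous on $H$, and $|\av Y|\le[Y]\le\|Y\|_{L^\infty}$. Fix $q=2+2/d$, so that $H^1\subset L^q$, and put $\sigma=q/(q+1)\in(2/3,1)$. Define
$$
\|Y\|_\X:=\|Y\|_{L^\infty}+\sup_{y\ne0}|y|^{-\sigma}\|Y(\cdot+y)-Y\|_{L^1}.
$$

\begin{lemma}\label{Lem1.tr}
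There are $C>0$ and $\vartheta\in(0,1)$, depending only on $d$, such that
\begin{equation}\label{1.tr}
[Y]\le C\|Y\|_\X^{1-\vartheta}\|Y\|_{L^1}^{\vartheta}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\|Y\|_\X=1$. Let $\delta=\|Y\|_{L^1}\le1$ and $Z=|Y|^2$, and fix $s\in(2/3,\sigma)$. Then $0\le Z\le1$ and
$$
\|Z(\cdot+y)-Z\|_{L^1}\le2\min\{|y|^\sigma,\delta\}\le2|y|^s\delta^{1-s/\sigma}.
$$
Hence, for every $r\ge1$,
\begin{equation}\label{1.nik}
\|Z\|_{L^r}+\sup_{y\neq0}|y|^{-s/r}\|Z(\cdot+y)-Z\|_{L^r}\le3\delta^{(1-s/\sigma)/r}.
\end{equation}
It remains to bound $\int Z|\varphi|^2dx$, for normalized eigenfunctions $\varphi$, by a multiple of the left-hand side for some $r$.

For $d\ge4$ we use \cite[Theorem 8.1]{BGSZ}: if $d\ge3$ and $\alpha>0$, then
$$
\Big|\int_{\T^d}Z|\varphi|^2\,dx\Big|\le C_{d,\alpha}\|Z\|_{W^{\alpha,(d+1)/2}}\|\varphi\|^2
$$
for all $Z\in W^{\alpha,(d+1)/2}(\T^d)$ and all eigenfunctions $\varphi$ of $A$. For $r=(d+1)/2$ and $0<\alpha<s/r$, this Sobolev norm is controlled by the left-hand side of \eqref{1.nik}.

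For $d\le3$ we take $r=2$ and argue directly. Adding dummy variables, we may assume that $d=3$. Let $Z^j$, $j\ge0$, be the part of the Fourier series of $Z$ with $2^j\le|m|_\infty<2^{j+1}$. Parseval's identity and \eqref{1.nik}, with coordinate shifts of length $2^{-j}$, give $\|Z^j\|\le C2^{-js/2}\delta^{(1-s/\sigma)/2}$. Divide $\Z^3$ into cubes of side $2^j$ and write $\varphi=\sum\varphi_\square$ accordingly. Each cube interacts through $Z^j$ with boundedly many others, so
$$
\Big|\int Z^j|\varphi|^2dx\Big|\le C\|Z^j\|\sum_\square\|\varphi_\square\|_{L^4}^2.
$$
By Parseval's identity for $|\varphi_\square|^2$ and the Cauchy--Schwarz inequality,
$$
\|\varphi_\square\|_{L^4}^4\le\big(1+\max_{m\ne0}\varrho_m\big)\|\varphi_\square\|^4,
$$
where $\varrho_m$ counts the frequencies $n$ of $\varphi_\square$ with $|n-m|=|n|$. These lie on a circle. A suitable coordinate projection maps them injectively to lattice points of an ellipse inside a square of side $2^j$.

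We now use Jarn\'\i k's argument \cite{Jar}. If $\varrho_m\ge3$, these points are the vertices of a convex polygon of perimeter at most $2^{j+2}$. Its edges are distinct vectors of $\Z^2$, so the perimeter is at least $c\varrho_m^{3/2}$. Thus $\varrho_m\le C2^{2j/3}$, and
$$
\int Z|\varphi|^2dx\le\delta+C\delta^{(1-s/\sigma)/2}\sum_{j\ge0}2^{j(1/3-s/2)}.
$$
The series converges since $s>2/3$.
\end{proof}

The next lemma is a standard estimate of Remez type, cf.\ \cite{Naz}. We include the proof because the dependence on the degree matters.

\begin{lemma}\label{Lem1.sub}
Let $\psi$ be a trigonometric polynomial of degree at most $l$ in each variable, and let $0<\delta<1$. Then $|\psi|\ge\delta^{2dl}\|\psi\|_{L^\infty}$ outside a set of measure at most $2dl\delta$.
\end{lemma}

\begin{proof}
For $d=1$, write $|\psi(x)|=c\prod_j|e^{ix}-\rho_je^{ix_j}|$ with at most $2l$ factors and $\rho_j\ge0$. The $j$th factor lies between $(1+\rho_j)|\sin\frac{x-x_j}2|$ and $1+\rho_j$, and $|\sin\frac{x-x_j}2|\ge\delta$ outside a set of measure $\delta$. This proves the claim.

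For $d>1$, let $|\psi|$ attain its maximum at $x^*$. Apply the induction hypothesis to $\psi(\cdot,x_d^*)$. Then, for each $x'\in\T^{d-1}$ outside the exceptional set, apply the one-dimensional estimate to $\psi(x',\cdot)$.
\end{proof}

We now show that $[g(u)]$ is small when $u$ is, up to a bounded term, a function of size $e^h$ with frequencies of order at most $h^{3/4}$.

\begin{lemma}\label{Lem1.big}
Let $g\in C_0^\infty(\mathbb C)$ and $R,\eta>0$. There is $h_0$ such that, whenever $h\ge h_0$ and
\begin{equation}\label{1.big}
\|w\|\ge e^h,\qquad |w_n|\le\exp\big(2h-h^{-1/2}|n|^2\big)\ \ \forall n,\qquad\|r\|_{H^1}\le R,
\end{equation}
the function $Y=g(w+r)$ satisfies $[Y]\le\eta$.
\end{lemma}

\begin{proof}
The constants below depend only on $g$, $R$ and $d$, and $h$ is large. Put $l=3h^{3/4}$. For $|n|>l$ we have $|w_n|\le\exp(-h-\frac12h^{-1/2}|n|^2)$, so this part of $w$ has $H^1$-norm at most one. We add it to $r$. Then $Y=g(\psi+r)$, where $\|r\|_{H^1}\le R+1$ and $\psi$ is a trigonometric polynomial of degree at most $l$ with $\|\psi\|_{L^\infty}\ge e^h/2$.

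Apply Lemma \ref{Lem1.sub} with $\delta=\exp(-h/(4dl))=\exp(-h^{1/4}/(12d))$. It gives $|\psi|\ge e^{h/2}/2$ outside a set of measure $2dl\delta$. Also $|r|\le e^{h/2}/4$ outside a set of measure $Ce^{-h}$. Off these two sets $Y=0$, so
\begin{equation}\label{1.L1}
\|Y\|_{L^1}\le C\exp(-ch^{1/4}).
\end{equation}

We claim that, although $\nabla Y$ may be exponentially large,
\begin{equation}\label{1.X}
\|Y\|_\X\le Cl.
\end{equation}
Let $g(z)=0$ for $|z|\ge R_0\ge1$, and let $\rho\ge2R_0$. Define $\psi^\rho$ by truncating $\Ree\psi$ and $\Imm\psi$ at the levels $\pm\rho$. On a circle parallel to a coordinate axis, each of $\Ree\psi$, $\Imm\psi$ has at most $2l$ arcs of monotonicity. On each arc the truncation varies by at most $2\rho$. Hence $\|\nabla\psi^\rho\|_{L^1}\le Cl\rho$, and $Y^\rho=g(\psi^\rho+r)$ satisfies
$$
\|Y^\rho(\cdot+y)-Y^\rho\|_{L^1}\le Cl\rho|y|.
$$
Moreover, $Y=Y^\rho$ wherever $|r|\le\rho/2$. Indeed, at such a point either $\psi=\psi^\rho$, or $|\psi|,|\psi^\rho|\ge\rho$ and both functions vanish. Since $r$ is bounded in $L^q$, it follows that $\|Y-Y^\rho\|_{L^1}\le C\rho^{-q}$. For $|y|\le1$, the choice $\rho=2R_0|y|^{-1/(q+1)}$ gives $\|Y(\cdot+y)-Y\|_{L^1}\le Cl|y|^\sigma$. For $|y|>1$ this is trivial, so \eqref{1.X} holds.

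By \eqref{1.tr}, \eqref{1.L1} and \eqref{1.X}, we have $[Y]\le Ch^{3/4}\exp(-c\vartheta h^{1/4})$, which tends to zero as $h\to\infty$.
\end{proof}

Let $\U$ be the set of all mild solutions $u\in C([0,1];H)$ of
$$
\Dt u+\LL u=F(t),\qquad\|F\|_{L^\infty(0,1;H)}\le\Lambda,
$$
with no restriction on $u(0)\in H$. This set is convex and contains all solutions of \eqref{0.main} on $[0,1]$. The following proposition is the key to avoiding the non-local cut-off.

\begin{proposition}\label{Prop1}
Let $g\in C_0^\infty(\mathbb C)$ and $\eta>0$. There is $R$ such that, for every $u\in\U$, one can find $t_*\in[0,1]$ with
\begin{equation}\label{1.key}
\int_0^{t_*}[g(u(t))]\,dt\le\eta\qquad\text{and}\qquad\|u(t)\|_{H^1}\le R\quad\text{for }t_*<t\le1.
\end{equation}
\end{proposition}

\begin{proof}
Write $u=w+r$ with $w(t)=e^{-t\LL}u(0)$. Since $\|e^{-t\LL}\|_{H\to H^1}\le1+t^{-1/2}$, we have $\|r(t)\|_{H^1}\le3\Lambda$. The function $\|w(t)\|$ is continuous and non-increasing. We select good times as in Borel's growth lemma. Put
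$$
\tau_j=2^{-j/2},\qquad t_j=\inf\Big(\{t\in[0,1]:\ \|w(t)\|\le\exp(2^j)\}\cup\{1\}\Big).
$$
Then $t_{j+1}\le t_j$, and $t_j=0$ for large $j$. For $j_0$ to be chosen, let $t_*=\min\{1,t_{j_0}+\tau_{j_0}\}$.

Suppose that $j\ge j_0$ and $t_{j+1}+\tau_j\le t<t_j$. Then $\|w(t)\|>\exp(2^j)$. Also $t_{j+1}<1$, so
$$
|w_n(t)|\le e^{-\tau_j|n|^2}\|w(t_{j+1})\|\le\exp(2^{j+1}-\tau_j|n|^2).
$$
Thus \eqref{1.big} holds with $h=2^j$, and Lemma \ref{Lem1.big} gives $[g(u(t))]\le\eta/2$ if $j_0$ is large. The remaining times in $[0,t_*]$ form a set of measure at most $\tau_{j_0}+\sum_{j\ge j_0}\tau_j\le5\tau_{j_0}$, on which $[g(u(t))]\le\|g\|_{L^\infty}$. So the first inequality in \eqref{1.key} holds for some $j_0$ independent of $u$.

Finally, if $t_*<t\le1$, then $t_{j_0}<1$ and $t>t_{j_0}+\tau_{j_0}$. Therefore $\|u(t)\|_{H^1}\le(1+\tau_{j_0}^{-1/2})\exp(2^{j_0})+3\Lambda=:R$.
\end{proof}

\section{Uniform spatio-temporal averaging and cone property}\label{s2}

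In this section $p$ is an arbitrary real symbol. Let $u_1,u_2$ be solutions of \eqref{0.main}, possibly equal. We study the equation of variations
\begin{equation}\label{2.var}
\Dt v+\LL v=\F(t)v:=a(t)v+b(t)\bar v,
\end{equation}
where
\begin{equation}\label{2.ab}
(a,b)=\int_0^1(f_u,f_{\bar u})\big(x,\lambda u_1+(1-\lambda)u_2\big)\,d\lambda.
\end{equation}
The difference $u_1-u_2$ is one of its solutions. Since $\|\F(t)\|\le L$, every solution satisfies
\begin{equation}\label{2.lip}
\|v(t)\|\le e^{L(t-s)}\|v(s)\|,\qquad t\ge s.
\end{equation}

We first show that, on the intermediate modes, $\F(t)$ averages to the scalar $\av{a(t)}$. For $Y\in L^\infty(\T^d)$, define
$$
\mathcal O_1(Y)v=(Y-\av Y)v,\qquad\mathcal O_2(Y)v=Y\bar v .
$$

\begin{proposition}\label{Prop2}
Let $G\in\mathcal G$, $k\in\mathbb N$ and $\eta>0$. There is $K$ such that, for every $K$-admissible $N$, every $u\in\U$ and every $t\in[0,1]$,
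\begin{equation}\label{2.av}
\Big\|\int_0^tU(s)\,\I\,\mathcal O_j\big(G(\cdot,u(s))\big)\,\I\,U(-s)\,ds\Big\|\le\eta,\qquad j=1,2,
\end{equation}
where $\I=\I_{N,k}$.
\end{proposition}

\begin{proof}
An element of $\I H$, and also its complex conjugate, is a sum of at most $2k+1$ orthogonal eigenfunctions of $A$. Hence
\begin{equation}\label{2.shell}
\|\I\,\mathcal O_j(Y)\,\I\|\le2\sqrt{2k+1}\,[Y]\le2\sqrt{2k+1}\,\|Y\|_{L^\infty}.
\end{equation}
By linearity and density, we may assume that $G=\chi(x)g(u)$. Let $Y(s)=\chi g(u(s))$, and let $\eta'>0$ be small. All choices below are independent of $u$ and $N$, except for that of $t_*$.

Take $R$ and $t_*$ from Proposition \ref{Prop1}, applied with $\eta'$. Then $\int_0^{t_*}[Y(s)]ds\le\eta'$. For $s>t_*$ we have $\|Y(s)\|_\X\le C(1+R)$. Let $\Phi_\rho$ be the operator of Fej\'er summation of order $\rho$ in each variable. Then
$$
\|\Phi_\rho Y\|_\X\le\|Y\|_\X,\qquad\|Y-\Phi_\rho Y\|_{L^1}\le\delta_\rho\|Y\|_\X,
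$$
where $\delta_\rho\to0$ as $\rho\to\infty$. By Lemma \ref{Lem1.tr} we can fix $\rho$ so that $[Y(s)-\Phi_\rho Y(s)]\le\eta'$ for $s>t_*$.

Next, $\|u(s)-P_lu(s)\|\le Rl^{-1/2}$ for $s>t_*$. So we can fix $l$ such that
$$
\widetilde Y(s):=\Phi_\rho\big(\chi g(P_lu(s))\big)=\sum_{|m|_\infty\le\rho}y_m(s)e_m
$$
satisfies $\|\Phi_\rho Y(s)-\widetilde Y(s)\|_{L^\infty}\le\eta'$ for $s>t_*$. The equation for $u$ bounds $\|\Dt P_lu\|$ on $(t_*,1]$. Consequently $|y_m|+|y_m'|\le C_*$ almost everywhere on this interval, with $C_*$ independent of $u$.

By \eqref{2.shell}, discarding the times $s\le t_*$ and replacing $Y$ by $\widetilde Y$ changes the integral in \eqref{2.av} by at most $6\sqrt{2k+1}\,\eta'$. We choose $\eta'$ so that this equals $\eta/2$.

It remains to treat the harmonics $y_me_m$ for $t>t_*$. For $j=1$ only $m\ne0$ occurs, and the corresponding operator is
$$
ce_n\mapsto c\,e_{n'}\int_{t_*}^ty_m(s)e^{is(p(n')-p(n))}ds,\qquad n'=n+m .
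$$
For $j=2$ it is
$$
ce_n\mapsto\bar c\,e_{n'}\int_{t_*}^ty_m(s)e^{is(p(n')+p(n))}ds,\qquad n'=m-n.
$$
In both cases the image is zero unless $n$ and $n'$ are intermediate modes. Let $K\ge\max\{2k,\rho\sqrt d\}$, and let $N$ be $K$-admissible. Then such an $n$ is not $K$-resonant, so the frequency in the exponent exceeds $K$ in absolute value. Integration by parts bounds each integral by $3C_*/K$. Since $n\mapsto n'$ is injective, the operator also has norm at most $3C_*/K$. There are at most $(2\rho+1)^d$ harmonics, so their total contribution is at most $\eta/2$ for large $K$.
\end{proof}

Fix $\kappa\in(0,1]$ and define
\begin{gather*}
V(\xi)=\|Q_N\xi\|^2-\kappa^2\|P_N\xi\|^2,\\
\gamma(t)=N+\tfrac12+\nu-\Ree\av{a(t)},\qquad\Gamma(s,t)=\int_s^t\gamma(\tau)\,d\tau .
\end{gather*}
Note that $\gamma_-\le\gamma(t)\le\gamma_+$, where $\gamma_-=N-L$ and $\gamma_+=N+1+\nu+L$.

As in \cite{K20,KSZ}, we remove the oscillating terms by a near-identity change of variables of Krylov--Bogolyubov type. We choose it to be the identity at both ends of a time step. This gives an inequality for one fixed cone, in place of the floating cones of \cite{KSZ}.

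\begin{theorem}\label{Th2}
There is $K>L$, depending only on the equation and on $\kappa$, with the following property. If $N$ is $K$-admissible, $u_1,u_2$ are any solutions of \eqref{0.main} on $[s,\infty)$, and $v$ solves \eqref{2.var}, then for all $t\ge s+\frac12$,
\begin{equation}\label{2.cone}
e^{2\Gamma(s,t)}V(v(t))+\frac{\kappa^2}8\int_s^te^{2\Gamma(s,\tau)}\|v(\tau)\|^2d\tau\le V(v(s)).
\end{equation}
\end{theorem}

\begin{proof}
Inequalities \eqref{2.cone} on adjacent intervals combine to give \eqref{2.cone} on their union. So it suffices to treat an interval $[0,T]$ with $\frac12\le T\le1$. Fix $k\in\mathbb N$ and then $\eta>0$ such that
\begin{equation}\label{2.par}
k\ge32L^2\kappa^{-4},\qquad(16L+8k+4)\eta\le\kappa^2/8 .
\end{equation}
Put $\I=\I_{N,k}$ and $\F_0=\F-\av a$, so that $\|\F_0\|\le2L$. Let
$$
J(t)=\int_0^tU(\tau)\,\I\F_0(\tau)\I\,U(-\tau)\,d\tau .
$$
The functions $\lambda u_1+(1-\lambda)u_2$ belong to $\U$. Apply Proposition \ref{Prop2} to $f_u$ and $f_{\bar u}$ with $\eta/2$, and integrate in $\lambda$. This gives $K>L$ such that $\|J(t)\|\le\eta$ on $[0,1]$ for all $K$-admissible $N$ and all $u_1,u_2$.

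Define
$$
B(t)=U(-t)\Big(J(t)-\frac tTJ(T)\Big)U(t),\qquad z=v-Bv.
$$
Then $B=\I B\I$, $\|B\|\le2\eta\le\frac12$ and $B(0)=B(T)=0$. In particular, $\|v\|\le2\|z\|$, and $z=v$ at $t=0$ and $t=T$. Differentiation gives
$$
B'+ip(D)B-B\,ip(D)=\I\F_0\I-E,\qquad E=T^{-1}U(-t)J(T)U(t).
$$
Here $\|E\|\le2\eta$. Since $\|(A-N)\I\|\le k$, we also have $\|AB-BA\|\le4k\eta$. Consequently,
\begin{equation}\label{2.z}
\Dt z+\LL z=\av az+(\F_0-\I\F_0\I)z+\mathcal R,
\end{equation}
where
$$
\mathcal R=(\F-\I\F_0\I)Bv+Ev-(AB-BA)v-B\F v .
$$
By \eqref{2.par},
\begin{equation}\label{2.R}
\|\mathcal R\|\le(8L+4k+2)\eta\|v\|\le\frac{\kappa^2}8\|z\|.
\end{equation}

Let $\Sigma=Q_N-\kappa^2P_N$, so that $V(z)=(z,\Sigma z)$ and $\|\Sigma\|\le1$. We multiply \eqref{2.z} by $\Sigma z$ and take the real part. This is justified by summing the corresponding identities for the Fourier coefficients, which also shows that $z\in L^2(0,T;H^1)$. The dispersion and $\Imm\av a$ drop out, and we get
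\begin{multline}\label{2.en}
\frac12\frac d{dt}V(z)+\gamma V(z)=-\big((A-N-\tfrac12)z,\Sigma z\big)\\
+\Ree\big((\F_0-\I\F_0\I)z,\Sigma z\big)+\Ree(\mathcal R,\Sigma z).
\end{multline}
Put $z^\perp=(1-\I)z$. The eigenvalues of $A$ are integers, so
$$
\big((A-N-\tfrac12)z,\Sigma z\big)\ge\kappa^2\sum_n\big||n|^2-N-\tfrac12\big|\,|z_n|^2\ge\frac{\kappa^2}2\|z\|^2+\kappa^2k\|z^\perp\|^2 .
$$
Since $\F_0-\I\F_0\I=(1-\I)\F_0+\I\F_0(1-\I)$, the second term on the right of \eqref{2.en} is at most
$$
4L\|z\|\|z^\perp\|\le\frac{\kappa^2}8\|z\|^2+32L^2\kappa^{-2}\|z^\perp\|^2 .
$$
Together with \eqref{2.par} and \eqref{2.R}, this yields
$$
\frac d{dt}V(z)+2\gamma V(z)\le-\frac{\kappa^2}2\|z\|^2\le-\frac{\kappa^2}8\|v\|^2.
$$
Multiplying by $e^{2\Gamma(0,t)}$ and integrating over $[0,T]$, we obtain \eqref{2.cone}.
\end{proof}

\begin{remark}\label{Rem2}
For $d\ge4$ and the isotropic symbol $p(n)=\omega|n|^2$, inequality \eqref{2.cone} can fail for all $N\ge3$ and all $\kappa$. The following example is in the spirit of \cite{MSS93}. Let $f(x,u)=\lambda(1+i\omega)u\cos x_1$ near $u=0$, and take $u_1=u_2=0$. Let $\mu_0$ and $\phi_0$ be the lowest eigenvalue and eigenfunction of the periodic Mathieu operator $-\partial_{x_1}^2-\lambda\cos x_1$. Let $\mu_1$ be its lowest eigenvalue on odd functions. It is classical that $\mu_1-\mu_0\sim\sqrt{2\lambda}$ as $\lambda\to\infty$, so we can fix $\lambda$ with $\mu_1-\mu_0>6$.

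By the three squares theorem, there are $n',n''\in\Z^{d-1}$ with $N-3\le|n'|^2<N<|n''|^2\le N+3$. Write $x=(x_1,x')$ and take
$$
v(0)=e^{in'\cdot x'}\sin x_1+\delta e^{in''\cdot x'}\phi_0(x_1).
$$
Then $V(v(0))<0$ for small $\delta>0$. On the other hand,
$$
\|P_Nv(t)\|\le e^{-(\nu+\mu_1+N-3)t},\qquad\|Q_Nv(t)\|\ge\delta\|\phi_0\|e^{-(\nu+\mu_0+N+3)t}.
$$
Hence $V(v(t))>0$ for large $t$.
\end{remark}

\section{Inertial manifolds}\label{s3}

We use the same notion of an IM as \cite{KSZ}, now applied to the semigroup of \eqref{0.main}.

\begin{definition}
A set $\M\subset H$ is an IM for \eqref{0.main} with base $P_NH$ if

1) $\M=\{\xi+M(\xi):\xi\in P_NH\}$ for a globally Lipschitz map $M:P_NH\to Q_NH$, and $S(t)\M=\M$ for all $t\ge0$;

2) there are $\alpha>0$ and a monotone function $\mathcal Q$ such that every solution $u$ admits a solution $\tilde u$ on $\M$ with $\|u(t)-\tilde u(t)\|\le\mathcal Q(\|u(0)\|)e^{-\alpha t}$ for $t\ge0$.
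\end{definition}

From now on, $K$ is given by Theorem \ref{Th2} and $N$ is a fixed $K$-admissible integer. In particular, $\gamma_->0$. Constants may depend on $N$ and $\kappa$, but not on the solutions. We begin with the squeezing property.

\begin{lemma}\label{Lem3}
If $v$ solves \eqref{2.var}, $T\ge s+1$ and $V(v(T))\ge0$, then
\begin{equation}\label{3.sq}
\|v(t)\|\le Ce^{-\gamma_-(t-s)}\|Q_Nv(s)\|,\qquad s\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{2.cone}, we have $V(v(s))\ge0$ and
$$
\int_s^Te^{2\gamma_-(\tau-s)}\|v(\tau)\|^2d\tau\le8\kappa^{-2}\|Q_Nv(s)\|^2 .
$$
The first fact gives $\|v(s)\|\le2\kappa^{-1}\|Q_Nv(s)\|$, which with \eqref{2.lip} proves \eqref{3.sq} for $t\le s+1$. For $t\ge s+1$, combine the second fact with $\|v(t)\|^2\le e^{2L}\int_{t-1}^t\|v(\tau)\|^2d\tau$.
\end{proof}

\begin{theorem}\label{Th3}
The set
$$
\M=\Big\{u(0):\ u\text{ solves \eqref{0.main} on }\R,\ \ \sup_{t\le0}\|Q_Nu(t)\|<\infty\Big\}
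$$
is an IM for \eqref{0.main} with base $P_NH$, and the Lipschitz constant of $M$ is at most $\kappa$.
\end{theorem}

\begin{proof}
We follow the usual scheme, see \cite{MS88,Z14,KSZ}, and check that the integrated inequality \eqref{2.cone} suffices for it.

\emph{Step 1. Invariance and the Lipschitz bound.} By \eqref{1.Q}, the trajectories in the definition of $\M$ satisfy $\|Q_Nu(t)\|\le\Lambda$ for all $t\in\R$. This class of trajectories is invariant under time shifts, so $S(t)\M=\M$. Let $v$ be the difference of two of them. If $V(v(T))\ge0$ for some $T$, then letting $s\to-\infty$ in \eqref{3.sq} gives $v\equiv0$. Thus in all cases
\begin{equation}\label{3.in}
V(v(t))\le0,\qquad t\in\R,
\end{equation}
and a trajectory on $\M$ is determined by $P_Nu(0)$. In particular, $\M$ is a graph over $P_N\M$ with Lipschitz constant at most $\kappa$.

\emph{Step 2. The base is all of $P_NH$.} For $T\ge1$, consider the continuous map $\xi\mapsto P_NS(T)\xi$ of $P_NH$ into itself. Applying \eqref{2.cone} to the difference of two solutions starting in $P_NH$, we get
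$$
\|P_NS(T)\xi_1-P_NS(T)\xi_2\|\ge e^{-\gamma_+T}\|\xi_1-\xi_2\|.
$$
So the map is injective and has closed range. The range is open by invariance of domain, hence the map is onto.

Given $\xi\in P_NH$, there is therefore a solution $u_T$ on $[-T,\infty)$ with $Q_Nu_T(-T)=0$ and $P_Nu_T(0)=\xi$. By \eqref{1.Q}, $\|Q_Nu_T(t)\|\le\Lambda$. For $T'>T$, Lemma \ref{Lem3} gives
$$
\|u_{T'}(t)-u_T(t)\|\le C\Lambda e^{-\gamma_-(t+T)},\qquad-T\le t\le0.
$$
With \eqref{2.lip}, this shows that $u_T$ converges locally uniformly on $\R$. The limit $u_\xi$ is a trajectory on $\M$ with $P_Nu_\xi(0)=\xi$. We set $M(\xi)=Q_Nu_\xi(0)$.

\emph{Step 3. Exponential tracking.} Let $u$ be any solution on $[0,\infty)$. For $T\ge1$, let $\tilde u_T$ be the trajectory on $\M$ with $P_N\tilde u_T(T)=P_Nu(T)$. By Lemma \ref{Lem3},
$$
\|u(t)-\tilde u_T(t)\|\le Ce^{-\gamma_-t}\big(\|Q_Nu(0)\|+\Lambda\big),\qquad0\le t\le T.
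$$
In particular, the points $\tilde u_T(0)$ form a bounded subset of the finite-dimensional Lipschitz graph $\M$. They converge in $\M$ along a sequence $T\to\infty$. The trajectory starting at the limit satisfies the same estimate for all $t\ge0$.
\end{proof}

We turn to smoothness. For a proof based on a differential cone inequality, see \cite{KZ15}. Since we have only \eqref{2.cone}, and $f$ is only $C^1$, we give a direct argument.

\begin{theorem}\label{Th3.sm}
The map $M$ is of class $C^1$. If $f_u$ and $f_{\bar u}$ are uniformly H\"older continuous in $u$, then $M\in C^{1+\eb}$ for some $\eb>0$.
\end{theorem}

\begin{proof}
\emph{Step 1. A backward estimate.} Let $v$ be the difference of two trajectories on $\M$. Put $\Gamma(t)=\Gamma(0,t)$ and $y(t)=-e^{2\Gamma(t)}V(v(t))$. By \eqref{3.in}, $0\le y(t)\le\kappa^2e^{2\Gamma(t)}\|P_Nv(t)\|^2$, and \eqref{2.cone} reads
$$
y(t)\ge y(s)+\frac{\kappa^2}8\int_s^te^{2\Gamma(\tau)}\|v(\tau)\|^2d\tau,\qquad t\ge s+\tfrac12 .
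$$
Hence $y(s+1)\ge y(s)+\frac18\int_{s+1/2}^{s+1}y(\tau)d\tau\ge\frac{17}{16}y(s)$. For integers $j\ge0$, it follows that
$$
\int_{-j-1}^{-j}e^{2\Gamma(\tau)}\|v(\tau)\|^2d\tau\le8\kappa^{-2}y(-j)\le8\big(\tfrac{16}{17}\big)^j\|P_Nv(0)\|^2 .
$$
Using \eqref{2.lip}, we conclude, with $c=\frac12\ln\frac{17}{16}$, that
\begin{equation}\label{3.back}
\|v(t)\|\le Ce^{-\Gamma(t)-c|t|}\|P_Nv(0)\|\le Ce^{\gamma_+|t|}\|P_Nv(0)\|,\qquad t\le0 .
\end{equation}

\emph{Step 2. Comparison of two increments.} Let $\xi_1,\xi_2,\zeta\in P_NH$ and $v_j=u_{\xi_j+\zeta}-u_{\xi_j}$. Denote by $a_j,b_j,\F_j,\Gamma_j$ the corresponding quantities in \eqref{2.var} and Step 1. For $T\ge1$, put
$$
\delta=\sup_{-T\le t\le0}\big(\|a_1(t)-a_2(t)\|_{L^{2d}}+\|b_1(t)-b_2(t)\|_{L^{2d}}\big).
$$
The functions $f_u,f_{\bar u}$ are bounded and uniformly continuous in $u$. So the map $u\mapsto(f_u,f_{\bar u})(\cdot,u)$ from $H$ to $L^{2d}\times L^{2d}$ has a modulus of continuity $\mu$. In the H\"older case we can take $\mu(r)=Cr^\beta$ for some $\beta>0$. By \eqref{2.ab} and \eqref{3.back},
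\begin{equation}\label{3.delta}
\delta\le\mu\big(Ce^{\gamma_+T}\|\xi_1-\xi_2\|\big).
\end{equation}

We claim that
\begin{equation}\label{3.cmp}
\|v_1(0)-v_2(0)\|\le C\big(e^{-cT}+e^{CT}\delta\big)\|\zeta\| .
\end{equation}
The left-hand side is at most $2\|\zeta\|$, so we may assume that $T\delta\le1$. Let $\tilde v$ solve $\Dt\tilde v+\LL\tilde v=\F_1\tilde v$ with $\tilde v(-T)=v_2(-T)$. Then $\psi=\tilde v-v_2$ satisfies
$$
\Dt\psi+\LL\psi=\F_1\psi+(\F_1-\F_2)v_2,\qquad\psi(-T)=0 .
$$
Since $U(t)$ is unitary, H\"older's inequality and the smoothing of the heat semigroup give
$$
\|e^{-t\LL}(Yv)\|\le\|e^{-tA}(Yv)\|\le C(1+t^{-1/4})\|Y\|_{L^{2d}}\|v\|.
$$
Therefore, by \eqref{3.back} and Gronwall's inequality, $\|\psi(0)\|\le Ce^{CT}\delta\|\zeta\|$.

The function $w=v_1-\tilde v$ solves \eqref{2.var} with $\F=\F_1$, and $|\Gamma_1(-T)-\Gamma_2(-T)|\le T\delta\le1$. By \eqref{2.cone} and the first inequality in \eqref{3.back},
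$$
V(w(0))\le e^{2\Gamma_1(-T)}\|v_1(-T)-v_2(-T)\|^2\le Ce^{-2cT}\|\zeta\|^2 .
$$
Moreover, $P_Nw(0)=-P_N\psi(0)$. Thus $\|w(0)\|\le2\|\psi(0)\|+Ce^{-cT}\|\zeta\|$. Since $v_1-v_2=w+\psi$, this proves \eqref{3.cmp}.

\emph{Step 3. Conclusion.} The Lipschitz map $M$ has a finite-dimensional domain and values in a Hilbert space, so it is differentiable almost everywhere. At points of differentiability, \eqref{3.delta} and \eqref{3.cmp} give $\|M'(\xi_1)-M'(\xi_2)\|\le\varpi(\|\xi_1-\xi_2\|)$, where
$$
\varpi(r)=C\inf_{T\ge1}\big(e^{-cT}+e^{CT}\mu(Ce^{\gamma_+T}r)\big).
$$
Since $\varpi(r)\to0$ as $r\to0$, the weak derivative of $M$ is uniformly continuous, and $M\in C^1$. In the H\"older case, the choice $T=1+c'\ln(1/r)$ with a small $c'>0$ gives $\varpi(r)\le Cr^\eb$ for $r\le1$.
\end{proof}

Theorem \ref{Th0} now follows from Lemma \ref{Lem1.res} and Theorems \ref{Th2}, \ref{Th3} and \ref{Th3.sm}. The same proof covers other boundary conditions and real equations.

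\begin{corollary}\label{Cor3}
Under the corresponding version of \eqref{0.f}, the conclusion of Theorem \ref{Th0} also holds for

1) equation \eqref{0.main} with $p(n)=\omega|n|^2+\mathrm{const}$, $\omega\ne0$, on $(0,\pi)^d$, $d\le3$, with Dirichlet or Neumann boundary conditions;

2) the real equation $\Dt u-\Delta u-\theta\cdot\nabla\Delta u+\nu u=f(x,u)$ on $\T^d$, if either $d\le3$ (here $\theta=0$ is allowed) or $\theta_1,\dots,\theta_d$ are linearly independent over $\mathbb Q$.
\end{corollary}

\begin{proof}
1) Extend $f$ to the torus as $\varsigma(x)f(|x_1|,\dots,|x_d|,\varsigma(x)u)$, where $\varsigma=1$ in the Neumann case and $\varsigma=\prod_j\operatorname{sgn}x_j$ in the Dirichlet case. The derivatives of the extension in $u$ and $\bar u$ belong to $\mathcal G$, so Theorem \ref{Th2} applies. The boundary value problem is the restriction of the periodic one to functions which are even, respectively odd, in each variable. This subspace is invariant under $S(t)$ and $P_N$, and the proofs of this section apply within it.

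2) The symbol $p(n)=(\theta\cdot n)|n|^2$ is odd, so $e^{-t\LL}$ preserves real functions. In \eqref{2.var} we now have $b=0$, and $a$ is generated as in \eqref{2.ab} by $G(x,z)=f_u(x,\Ree z)e^{-(\Imm z)^2}\in\mathcal G$. Only the case $j=1$ of Proposition \ref{Prop2} is needed, so \eqref{1.r2} may be dropped from Definition \ref{Def1}. The count of the resonances \eqref{1.r1} in Lemma \ref{Lem1.res} uses nothing about $p$ if $d\le3$, and in case (c) it uses only the independence of $\theta_1,\dots,\theta_d$. The rest of the proof is unchanged.
\end{proof}

\begin{remark}
Theorem \ref{Th0} applies with no cut-off at all to the saturated Ginzburg--Landau nonlinearity
$$
(1+i\alpha)u-(1+i\beta)\frac{|u|^2u}{1+s|u|^2}=\Big(1+i\alpha-\frac{1+i\beta}s\Big)u+\frac{1+i\beta}s\,\frac u{1+s|u|^2},
$$
where $0<s\le1$. The linear term is absorbed into $\nu$ and $p$, and the last term satisfies \eqref{0.f}. For the cubic nonlinearity ($s=0$) one must still assume, as in \cite{KSZ}, that solutions exist globally and eventually stay in a fixed ball of $L^\infty$. It is then enough to cut off $f$ pointwise outside this ball.
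\end{remark}

\end{document}
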